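\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Homogeneous CPC submanifolds]{Homogeneous CPC submanifolds of symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A submanifold is CPC if all its unit normal vectors have the same principal curvatures, with the same multiplicities. Berndt and Sanmart\'in-L\'opez classified the CPC orbits of a special class of solvable groups acting on irreducible symmetric spaces of non-compact type. We classify the homogeneous CPC submanifolds of these spaces with no assumption on the group. The list contains a new family of ruled submanifolds of the non-compact complex and quaternionic Grassmannians of every rank $\geq 2$. We also prove that every homogeneous minimal submanifold of a symmetric space of non-compact type is an orbit of a subgroup of an Iwasawa group $AN$, which answers a question of Sanmart\'in-L\'opez and Solonenko.
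\end{abstract}

\maketitle

\section{Introduction}

At a singular orbit of a cohomogeneity one action, the isotropy group is transitive on the unit normal sphere. The shape operators of all unit normal vectors are therefore isospectral. Berndt and Sanmart\'in-L\'opez \cite{BS} called submanifolds with this property \emph{CPC submanifolds}. Totally geodesic submanifolds are trivial examples, and comparing opposite normal vectors shows that every CPC submanifold is minimal. This paper determines the CPC submanifolds of irreducible symmetric spaces of non-compact type that are \emph{homogeneous}, that is, orbits of connected Lie groups of isometries.

Let $M=G/K$ be such a space, with base point $o$, Iwasawa decomposition $\g g=\g k\oplus\g a\oplus\g n$, restricted roots $\Delta$ and simple roots $\Pi$. We write $\ominus$ for orthogonal complements. The main theorem of \cite{BS} decides when the orbit through $o$ of a subalgebra $\g a\oplus(\g n\ominus V)$ is CPC, provided that $V$ lies in the sum of the root spaces $\g g_\alpha$ with $\alpha\in\Pi$ and $2\alpha\notin\Delta$. Thus three things are assumed there: the group lies in $AN$, it contains $A$, and the normal space involves only certain simple roots. We remove all three assumptions.

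Several other parts of the picture were known. Sanmart\'in-L\'opez and Solonenko \cite{SS} completed the classification of cohomogeneity one actions, building on \cite{BT04,BT13} among other works. They showed that singular orbits and totally geodesic submanifolds are orbits of subgroups of some $AN$, and asked whether this holds for all homogeneous CPC submanifolds. In rank one, CPC submanifolds that are not singular orbits appear in \cite{DD,DDR}, and Cidre-D\'iaz and Dom\'inguez-V\'azquez \cite{CD} classified the homogeneous minimal submanifolds of $\C H^n$.

Our statement involves three constructions. First, a subset $\Phi\subseteq\Pi$ determines a parabolic subgroup $M_\Phi A_\Phi N_\Phi$ and a totally geodesic \emph{boundary component} $B_\Phi=M_\Phi\cdot o$. The \emph{canonical extension} of $P'\subseteq B_\Phi$ is $A_\Phi N_\Phi\cdot P'$ (see \cite{BT13,Do}). We allow $\Phi=\Pi$, in which case the extension is $P'$ itself.

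Second, suppose that $\g n=\g g_\alpha\oplus\g g_{2\alpha}$. A subspace $V\subseteq\g g_\alpha$ has \emph{constant generalized K\"ahler angle} \cite{DD} if the singular values of $\ad(v)\colon\g g_\alpha\ominus V\to\g g_{2\alpha}$ are the same for all unit vectors $v\in V$.

The third construction is new. Let $\FF\in\{\C,\HH\}$, and let $\FF^{p,q}$ be a right $\FF$-vector space with a Hermitian form of negative index $p\geq2$ and positive index $q\geq2$. We do not assume $p\leq q$. Let $\mathrm{Gr}(\FF^{p,q})$ be the symmetric space of negative definite $p$-planes. Fix a positive unit vector $e$, an isotropic vector $n\neq0$ orthogonal to $e$, and a real subspace $W$ of $\FF$ with $0\neq W\neq\FF$. Put
\[
P_{p,q,W}=\{L\in\mathrm{Gr}(\FF^{p,q}) : L\perp e+nw\text{ for some }w\in W\}.
\]
This submanifold has codimension $p\dim_\R\FF-\dim W$.

\begin{MainTheorem}
A homogeneous submanifold of an irreducible symmetric space $M$ of non-compact type is CPC if and only if it is congruent to one of the following:
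\begin{enumerate}[{\rm (I)}]
\item a totally geodesic submanifold;
\item a singular orbit of a cohomogeneity one action;
\item the orbit through $o$ of $(\g a\ominus\R H)\oplus\g n$, where $0\neq H\in\g a$ and the spectrum of $\ad(H)|_{\g n}$, with multiplicities, is symmetric about $0$;
\item the canonical extension of a submanifold $P'$ of a boundary component $B$, where, in terms of the Iwasawa decomposition of $B$,
\begin{enumerate}[{\rm (a)}]
\item $B$ has rank one, and $P'$ is totally geodesic or is the orbit through $o$ of $\g a\oplus(\g g_\alpha\ominus V)\oplus\g g_{2\alpha}$, with $V$ of constant generalized K\"ahler angle; or
\item $B$ has type $A_2$ with simple roots $\alpha_0,\alpha_1$, and $P'$ is the orbit through $o$ of $\g a\oplus(\g n\ominus(V_0\oplus V_1))$, with $V_i\subseteq\g g_{\alpha_i}$ and $\dim V_0=\dim V_1=\dim[V_0,V_1]$; or
\item $B=\mathrm{Gr}(\FF^{p,q})$ and $P'=P_{p,q,W}$.
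\end{enumerate}
\end{enumerate}
The submanifolds in {\rm (IV)(c)} are neither totally geodesic nor singular orbits of cohomogeneity one actions.
\end{MainTheorem}

The orbits in (II) are listed in \cite{SS}, and (IV)(b) is the family discovered in \cite{BS}. The classes overlap, and we do not sort them into congruence classes. Nor do we enumerate the totally geodesic submanifolds or the solutions of the linear algebra conditions in (III) and (IV)(a).

The first step of the proof uses only minimality. It answers the question of \cite{SS} affirmatively. For $\C H^n$ it follows from \cite{CD}.

\begin{theorem}\label{th:min}
Let $P$ be a homogeneous minimal submanifold through $o$ of a possibly reducible symmetric space of non-compact type. For a suitable Iwasawa decomposition, $P$ is the orbit through $o$ of a subalgebra $\g b\oplus\g w$ with $\g b\subseteq\g a$ and $\g w\subseteq\g n$.
\end{theorem}

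After this step we reduce to submanifolds that are not proper canonical extensions. As in \cite{BS}, we split the tangent space into strings that are invariant under shape operators. The main new tool is second order perturbation theory of eigenvalues, applied at the highest root space.

Section~\ref{s:pre} collects the algebraic tools, and Section~\ref{s:min} proves Theorem~\ref{th:min}. In Section~\ref{s:con} we compute the principal curvatures of $P_{p,q,W}$. Section~\ref{s:ext} treats canonical extensions and completes the proof that the listed submanifolds are CPC. Section~\ref{s:cla} shows that there are no others, and Section~\ref{s:des} proves the last assertion of the Main Theorem.

\section{Preliminaries}\label{s:pre}

We refer to \cite{K} for structure theory and to \cite{BCO} for the table of multiplicities $m_\alpha=\dim\g g_\alpha$. Let $\g g=\g k\oplus\g p$ be the Cartan decomposition, $\theta$ its involution, and $X^*=-\theta X$. Let $\mathcal B$ be the invariant form on $\g g$ that is a multiple of the Killing form on each simple ideal and induces the metric on $\g p$. Put $\ip XY=\mathcal B(X,Y^*)$, so that $\ad(X^*)$ is the adjoint of $\ad(X)$. We identify $\g a$ with its dual and write $\g p_\alpha=\{v+v^*:v\in\g g_\alpha\}$. A \emph{root vector} is a non-zero element of some $\g g_\alpha$. A unit vector $v\in\g g_\alpha$ satisfies $[v,v^*]=\alpha$. Hence, for $X\in\g g_\lambda$,
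\begin{equation}\label{e:sl2}
[v,[v^*,X]]-[v^*,[v,X]]=\ip\alpha\lambda X,\qquad |[v^*,X]|^2-|[v,X]|^2=\ip\alpha\lambda|X|^2 .
\end{equation}

If $M$ is irreducible, we scale the metric so that the highest root $\delta$ has $|\delta|^2=2$. Roots of this length are \emph{long}. The others have squared length $1$, or $2/3$ (in $G_2$), or $1/2$ (in $BC_r$). If $\alpha$ is long and $\lambda\neq\pm\alpha$ is a root, then $\ip\alpha\lambda\in\{0,\pm1\}$, and $\lambda\pm\alpha$ is a root exactly when $\ip\alpha\lambda=\mp1$. We use the usual coordinates $e_i$ for root systems, with $|e_i|^2=1/2$ in types $C_r$ and $BC_r$.

The \emph{level} of $\lambda\in\g a$ is $\ip\lambda\delta$. Positive roots other than $\delta$ have level $0$ or $1$. For a unit vector $X\in\g g_\delta$, define $J_Xv=[v^*,X]$ on the sum of the root spaces of level one. Then $\ip{J_Xv}Y=\ip X{[v,Y]}$, and $J_X$ is a skew-symmetric isometry by \eqref{e:sl2}. The same holds with any long root in place of $\delta$. Elements of $\g p$ of level zero that are orthogonal to $\delta$ commute with $\g g_\delta$, so their action anticommutes with $J_X$.

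Suppose that $\sigma\in\Delta$, $2\sigma\notin\Delta$, and $\alpha,\alpha+\sigma$ is a complete $\sigma$-string with $m_\alpha=m_\sigma$. We then call $\g g_\alpha\oplus\g g_{\alpha+\sigma}$ a \emph{doublet}. The condition on multiplicities holds if $|\alpha|=|\sigma|$ or $\Delta=G_2$. The \emph{compression} of an operator to a subspace is its restriction followed by orthogonal projection onto that subspace.

\begin{lemma}\label{l:roots}
Let $M$ be irreducible.
\begin{enumerate}[{\rm (i)}]
\item If $\alpha$ is a positive root and $v\in\g g_\alpha$ is a unit vector, the compression of $\ad(v+v^*)/\sqrt2$ to $\g n$ has norm at most $1/|\alpha|$. If $2\alpha\in\Delta$, the norm is $1/\sqrt2$.
\item Each non-zero vector of a doublet is an eigenvector of $\ad(\xi)$, with eigenvalue $|\sigma|/2$, for some unit vector $\xi\in\R\sigma\oplus\g p_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
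(i) The vector $(v+v^*)/\sqrt2$ is conjugate to $\alpha/|\alpha|$ in the subalgebra generated by $v,v^*$. So its eigenvalues on an $\alpha$-string are the numbers $\ip\lambda\alpha/|\alpha|$, with $\lambda$ in the string. For $\lambda\notin\R\alpha$ we have $|\ip\lambda\alpha|\leq1$, and $|\ip\lambda\alpha|\leq1/2$ if $2\alpha\in\Delta$. On the positive multiples of $\alpha$ the compression vanishes unless $2\alpha\in\Delta$, and then it has norm $1/\sqrt2$ by \eqref{e:sl2}.

(ii) Let $Y=Y_1+Y_2$ be a unit vector of $\g g_\alpha\oplus\g g_{\alpha+\sigma}$. By \eqref{e:sl2}, the map $\ad(Y_1)\colon\g g_\sigma\to\g g_{\alpha+\sigma}$ multiplies lengths by $|\sigma||Y_1|/\sqrt2$. So does its adjoint, since the dimensions agree. The component of $[Y,Y^*]$ in $\R\sigma\oplus\g p_\sigma$ thus has squared length $\frac14|\sigma|^2(|Y_2|^2-|Y_1|^2)^2+|\sigma|^2|Y_1|^2|Y_2|^2=|\sigma|^2/4$. Its direction $\xi$ satisfies $\ip{[\xi,Y]}Y=|\sigma|/2$, which is the largest eigenvalue of $\ad(\xi)$ on the doublet.
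\end{proof}

The CPC condition will be used through the next lemma. The inverse of a symmetric operator is always taken on its image.

\begin{lemma}\label{l:iso}
Let $\xi\mapsto\Ss_\xi$ be a linear map from a Euclidean space $\nu$ of dimension $\geq2$ to a space of symmetric operators, isospectral on the unit sphere. Let $\xi\in\nu$ be a unit vector.
\begin{enumerate}[{\rm (i)}]
\item If $\nu'\subseteq\nu$ has dimension $\geq2$ and $U$ is invariant under $\Ss_\eta$ for all $\eta\in\nu'$, then the operators $\Ss_\eta|_U$ are isospectral for unit $\eta\in\nu'$. In particular, their spectrum is symmetric about $0$.
\item $\ip{\Ss_\eta X}Y=0$ for all $X,Y\in\ker\Ss_\xi$ and $\eta\in\nu$.
\item If $\Ss_\xi X=aX$ and $\eta\perp\xi$ is a unit vector, then $\Ss_\eta X\in\im(a-\Ss_\xi)$ and
\[\ip{(a-\Ss_\xi)^{-1}\Ss_\eta X}{\Ss_\eta X}=\tfrac a2|X|^2.\]
\item If $\Ss_\xi X=0$ and both $Y$ and $\Ss_\xi Y$ lie in $\{\Ss_\eta X:\eta\in\nu\}$, then $Y=0$. In particular, no non-zero $\Ss_\eta X$ is an eigenvector of $\Ss_\xi$.
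\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the eigenvalues on $U$ vary continuously over a connected sphere and lie in a finite set. In (iii), the eigenvalue $a\sqrt{1+t^2}$ of $\Ss_\xi+t\Ss_\eta$ has constant multiplicity, so $X$ extends to a smooth eigenvector $X+tX_1+t^2X_2+\cdots$. Comparing coefficients gives $\Ss_\eta X=(a-\Ss_\xi)X_1$ and $\ip{\Ss_\eta X_1}X=\frac a2|X|^2$. The case $a=0$ gives (ii). After polarization it also gives $\ip{\Ss_\xi^{-1}\Ss_\eta X}{\Ss_{\eta'}X}=0$ for all $\eta,\eta'\in\nu$. Hence $|Y|^2=\ip{\Ss_\xi^{-1}\Ss_\xi Y}Y=0$ in (iv).
\end{proof}

For a subspace $\g u\subseteq\g g$ with orthonormal basis $\{E_i\}$, put $\mathbf m(\g u)=\sum[E_i,E_i^*]\in\g p$. Then $\mathcal B(\mathbf m(\g u),Y)$ is the trace of the compression of $\ad(Y)$ to $\g u$. The following inequality is standard in the theory of moment maps (compare \cite{Ne}).

\begin{lemma}\label{l:moment}
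If $[Y,\g u]\subseteq\g u$, then $\ip{\mathbf m(\g u)}{[Y,Y^*]}\geq0$, with equality if and only if $[Y^*,\g u]\subseteq\g u$.
\end{lemma}

\begin{proof}
The left side is $\sum|[Y^*,E_i]|^2-\sum|[Y,E_i]|^2$. The second sum equals the contribution to the first of the $\g u$-components of the vectors $[Y^*,E_i]$.
\end{proof}

\section{Homogeneous minimal submanifolds}\label{s:min}

The orbit through $o$ of a subalgebra $\g h\subseteq\g g$ has tangent space $\g h_{\g p}$, where subscripts denote projections. Its second fundamental form is
\begin{equation}\label{e:II}
\mathit{II}(X_{\g p},Y_{\g p})=[X_{\g k},Y_{\g p}]^\perp\qquad(X,Y\in\g h);
\end{equation}
see \cite[\S2.2]{CD} and \cite{AD}. Note that $[X,X^*]=2[X_{\g k},X_{\g p}]$. Since orbits are complete, two nested subalgebras with the same projection to $\g p$ have the same orbit through $o$.

\begin{proof}[Proof of Theorem~\ref{th:min}]
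Let $P$ be the orbit of $\g h$, and let $\g u$ be the largest ideal of $\g h$ consisting of $\ad_{\g g}$-nilpotent elements. It is the kernel of the action of $\g h$ on the composition factors of $\g g$, so $\g h/\g u$ is reductive. By Engel's theorem, the normalizer $\g q$ of $\g u$ in $\g g$ satisfies $\mathcal B(\g q,\g u)=0$. Hence $\ip{X_{\g p}}{Y_{\g p}}=\frac12\ip XY$ for $X\in\g u$ and $Y\in\g h$.

Put $\g l=\g h\ominus\g u$, which contains $\g h\cap\g k$. Choose a basis $\{Y_j\}$ of $\g l\ominus(\g h\cap\g k)$ whose projection to $\g p$ is orthonormal, and put
\[
Z_0=\mathbf m(\g u),\qquad Z_1=\tfrac12\textstyle\sum[Y_j,Y_j^*].
\]
By \eqref{e:II}, the mean curvature vector is $(Z_0+Z_1)^\perp$. So $Z_0+Z_1=X_{\g p}$ for some $X\in\g h$. Now $\ad(X)$ has trace zero on $\g h/\g u$, and $\ip{[X,T]}T=0$ for $T\in\g h\cap\g k$. Therefore
\[
0=\textstyle\sum\ip{[X,Y_j]_{\g p}}{(Y_j)_{\g p}}=\ip{X_{\g p}}{Z_1}=\ip{Z_0}{Z_1}+|Z_1|^2 .
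\]
By Lemma~\ref{l:moment}, it follows that $Z_1=0$ and that each $Y_j^*$ normalizes $\g u$. As $\g q^*\perp\g u$, we get $\g l=\g h\cap\g q^*$, so $\g l$ is a subalgebra.

Next, $\ip{\mathbf m(\g l)}{Z_1}=0$, so Lemma~\ref{l:moment} shows that $\g l^*$ normalizes $\g l$. Thus $\tilde{\g l}=\g l+\g l^*$ is a $\theta$-invariant subalgebra normalizing $\g u$, and $P$ is the orbit of $\tilde{\g l}\oplus\g u$.

The vector $Z_0\in\g h_{\g p}$ is orthogonal to $\g u$, because $\g u$ acts on itself with trace zero. So $Z_0\in\tilde{\g l}\cap\g p$. For $0\neq Y\in\g u$ we have $Y^*\notin\g q$, hence $\ip{[Z_0,Y]}Y=\ip{Z_0}{[Y,Y^*]}>0$. Let $\g b\oplus\g n'$ be the solvable part of an Iwasawa decomposition of $\tilde{\g l}$ with $Z_0$ in the closed Weyl chamber, and put $\g w=\g n'\oplus\g u$. Then $P$ is the orbit of $\g b\oplus\g w$. For $Z$ in the open chamber and close to $Z_0$, the operator $\ad(Z)$ is positive definite on $\g w$. Choose $\g a\supseteq\g b$ and a positive system for which $Z$ is dominant. Then $\g w\subseteq\g n$.
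\end{proof}

We fix notation for an orbit $P$ of this form. The \emph{weights} are the projections $\bar\alpha$ of the roots $\alpha$ to $\g b$, and we say that $\bar\alpha$ \emph{carries} $\alpha$. Let $\g g(\lambda)$ be the weight space of $\g b$ for $\lambda\in\g b$. We take $Z$ orthogonal to no non-zero integer combination of weights, and order these combinations by their values on $Z$. Put $\g w(\lambda)=\g w\cap\g g(\lambda)$, which is zero for $\lambda\leq0$, and
\[
V(\lambda)=\g g(\lambda)\ominus\g w(\lambda)\ \ (\lambda>0),\qquad V=\textstyle\bigoplus_{\lambda>0} V(\lambda),\qquad\Psi=\{\lambda>0:V(\lambda)\neq0\}.
\]
The normal space is $\nu=\nu_0\oplus\{v+v^*:v\in V\}$, where $\nu_0=(\g g(0)\cap\g p)\ominus\g b$. Since $\g w$ is a subalgebra,
\begin{equation}\label{e:sub}
V\perp[\g w,\g w]\qquad\text{and}\qquad[V+V^*,\g w]\perp\g w^* .
\end{equation}

Let $\pi$ be the orthogonal projection onto $\g w$, and put $T_y=\pi\circ\ad(y)|_{\g w}$. Identify $X\in\g w$ with the tangent vector $(X+X^*)/\sqrt2$ and $v\in V$ with the normal vector $(v+v^*)/\sqrt2$. By \eqref{e:II}, all shape operators vanish on $\g b$, and on $\g w$ they are
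\begin{equation}\label{e:shape}
\Ss_\xi=T_\xi\quad(\xi\in\nu),\qquad\text{in particular}\qquad\Ss_v=(T_v+T_{v^*})/\sqrt2\quad(v\in V).
\end{equation}
So normal vectors with weights in a subgroup $\Gamma\subseteq\g b$, including those in $\nu_0$, preserve the sum of the spaces $\g w(\lambda)$ over each coset of $\Gamma$. We will apply Lemma~\ref{l:iso}(i) to these sums. For $\Gamma=\Z\beta$ we call them the \emph{$\beta$-strings} of $\g w$.

\section{Construction of CPC submanifolds}\label{s:con}

Call a submanifold through $o$ \emph{uniform} if its unit normal vectors at $o$ lie in a single $K$-orbit.

\begin{proposition}\label{p:new}
$P_{p,q,W}$ is homogeneous, uniform and CPC. Its non-zero principal curvatures are $\pm1/\sqrt2$, each with multiplicity $\dim W$.
\end{proposition}

\begin{proof}
Let $h$ be the Hermitian form, linear in its second argument. Choose the base point $o\subseteq e^\perp$ so that $n=(t+s)/\sqrt2$, with unit vectors $t\in o$ and $s\perp o$. Put $n'=(s-t)/\sqrt2$. Our normalized inner product is the Hilbert--Schmidt product for the positive definite form determined by $o$. Let $\g f$ be the unitary algebra of $e^\perp$. Let $\g b\oplus\g n'$ be the solvable part of an Iwasawa decomposition of $\g f$ such that $\g n'n=0$ and $\g bn\subseteq\R n$. For $x\in e^\perp$ define $A_xz=x\,h(e,z)-e\,h(x,z)$. Then $[Y,A_x]=A_{Yx}$ for $Y\in\g f$, and the $\g f$-component of $[A_x,A_y]$ is
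\[
C_{x,y}\colon z\mapsto y\,h(x,z)-x\,h(y,z).
\]
If $x\in e^\perp\cap n^\perp$, then $C_{x,nw}$ lies in the nilradical of the stabilizer of $n\FF$, hence in $\g n'$. So $\g b\oplus\g w$ is a subalgebra, where $\g w=\g n'\oplus A_{nW}$. Its group preserves $e+nW$ and is transitive on this set. Moreover, $\g b\oplus\g n'$ is transitive on the negative $p$-planes in $e^\perp$. Hence the orbit through $o$ is $P_{p,q,W}$.

The normal vectors are the $A_x$ with $x=t\lambda+x'$, where $\lambda\in\FF\ominus W$ and $x'\in o\ominus t\FF$. Those of equal length are $K$-conjugate. The operator $T_{A_x}$ interchanges $\g n'$ and $A_{nW}$. We have $t=(n-n')/\sqrt2$, and $C_{n'\lambda,nw}$ commutes with $\g b$. Therefore $T_{A_x}A_{nw}$ is the map
\[
z\mapsto\tfrac1{\sqrt2}\,n(w\bar\lambda-\lambda\bar w)h(n,z)+nw\,h(x',z)-x'\bar w\,h(n,z).
\]
The three terms are orthogonal, and $w\bar\lambda$ is imaginary. So this map has squared norm $2|w|^2|\lambda|^2+2|w|^2|x'|^2=\frac12|A_x|^2|A_{nw}|^2$. The result follows from \eqref{e:shape}.
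\end{proof}

The other submanifolds $P'$ in (IV) are also uniform and CPC. In rank one, uniformity is automatic, and the CPC property follows from \eqref{e:shape}, as in \cite{DD}. In type $A_2$ we use \cite[Proposition 3.4]{BS}: for non-zero $V_i\subseteq\g g_{\alpha_i}$, the orbit of $\g a\oplus(\g n\ominus(V_0\oplus V_1))$ is CPC if and only if $\dim V_0=\dim V_1=\dim[V_0,V_1]$. Its normal space is tangent to a totally geodesic hyperbolic plane over a division algebra \cite[Section 7]{BS}, so it is uniform.

\section{Canonical extensions of CPC submanifolds}\label{s:ext}

\begin{proposition}\label{p:ext}
Let $M$ be irreducible, $\Phi\neq\Pi$, and let $P$ be the canonical extension of a homogeneous minimal submanifold $P'\subseteq B_\Phi$ through $o$. If $P'$ is CPC and uniform in $B_\Phi$, then $P$ is CPC. The converse holds in codimension $\geq2$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:min} and \eqref{e:shape}, the shape operator of $P$ for $\xi$ is the direct sum of that of $P'$, zero on $\g a_\Phi$, and $\ad(\xi)$ on $\g n_\Phi$. This gives the first claim. Conversely, each summand is isospectral by Lemma~\ref{l:iso}(i). Since $M$ is irreducible, the roots of $\g n_\Phi$ span $\g a$. So the spectrum of $\ad(\xi)|_{\g n_\Phi}$ leaves finitely many possibilities for the conjugate of $\xi$ in the closed Weyl chamber of $B_\Phi$. This conjugate depends continuously on $\xi$, hence is constant.
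\end{proof}

It follows that all submanifolds in (IV) are CPC. So are those in (I) and (II), and those in (III) by \eqref{e:shape}. We now prepare the converse. Call the orbit of $\g b\oplus\g w$ \emph{primitive} if $\Psi$ spans $\g b$.

\begin{proposition}\label{p:red}
Let $M$ be irreducible and let $P$ be CPC of codimension $\geq2$. If $P$ is not primitive, it is the canonical extension of a primitive, uniform CPC submanifold of a proper boundary component.
\end{proposition}

\begin{proof}
Let $E$ be the span of $\Psi$, let $\g l=\bigoplus_{\lambda\in E}\g g(\lambda)$, and let $\g u$ be the sum of the $\g g(\lambda)$ with $0<\lambda\notin E$. Then $0\neq\g u\subseteq\g w$. The space $\g u$ is normalized by $\g g(0)$ and $\g w\cap\g l$, and also by $V$ and $V^*$ because of \eqref{e:sub}.

The vector $\mathbf m(\g u)\in\g a$ lies in $\g b$, since shape operators have trace zero on $\g u$. It is orthogonal to $E$, since $\ad[v,v^*]$ has trace zero on $\g u$ for $v\in V$. By Lemma~\ref{l:moment}, $(\g w\cap\g l)^*$ normalizes $\g u$, and hence so does $\g l$. The $\g l$-component of $[\g u,\g u]$ is then an ideal of the $\theta$-invariant algebra $\g l$ contained in $\g n$, so it is zero. Thus $\g l\oplus\g u$ is a standard parabolic subalgebra, and $\g u=\g n_\Phi$ for some $\Phi\neq\Pi$.

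Normal vectors lie in $\g l$ and have trace zero on each $\g a_\Phi$-weight space of $\g n_\Phi$. Hence $\nu\perp\g a_\Phi$, and so $\g a_\Phi=\g b\ominus E$. Therefore $P$ is the canonical extension of the primitive orbit of $E\oplus(\g w\cap\g l)$. Now apply Proposition~\ref{p:ext}.
\end{proof}

The boundary component may be reducible, and the submanifold in it may be totally geodesic. The next result deals with both possibilities.

\begin{proposition}\label{p:uni}
Let $P$ be a primitive, uniform CPC submanifold of codimension $\geq2$ in a symmetric space $B$ of non-compact type and rank $\geq2$.
\begin{enumerate}[{\rm (i)}]
\item If $B$ is reducible, then $P$ is totally geodesic.
\item If $P$ is totally geodesic, it is a singular orbit of a cohomogeneity one action.
\end{enumerate}
\end{proposition}

\begin{proof}
For a unit vector $\xi\in\nu$, the space $\nu\ominus\R\xi$ is tangent to $K\cdot\xi$, hence orthogonal to the centralizer of $\xi$ in $\g p$. In particular $\dim(\g a\ominus\g b)\leq1$. By primitivity, $\nu$ is not orthogonal to any irreducible factor of $B$. By uniformity, the components of unit normal vectors in each factor then have a fixed non-zero length.

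(i) Here $V$ contains no root vectors, so $\g a\ominus\g b=\R H$ for a unit vector $H$. This vector is not parallel to a root, so $\nu_0=\R H$ and $V\neq0$. Each $\beta\in\Psi$ carries a root from every factor, and differences of these roots are parallel to $H$. So there are two factors, and the roots carried by $\beta$ are parallel to the components $H_1,H_2$ of $H$. By primitivity, both factors have rank one.

Let $v=v_1+v_2\in V(\beta)$ be a unit vector and suppose $\Ss_v\neq0$. The norm of $\Ss_v$ is at most the norm $c$ of the compression of $\ad(v+v^*)/\sqrt2$ to $\g n$. Say $c$ is attained in the first factor, with highest root $\omega$. Then $v_1\in\g g_{\omega/2}$ and $c=|v_1||\omega|/2$. The weight $\bar\omega=2\beta$ is the largest one. It is not in $\Psi$, because $T_y=0$ for $y\in\g g(2\beta)$. So $\Ss_H$ has an eigenvalue of modulus $|H_1||\omega|=2c$, a contradiction.

(ii) Let $\g t=T_oP$ and $\g f=\g t\oplus[\g t,\g t]$. It suffices to show that the normalizer of $\g t$ in $K$ has an open orbit in the unit sphere of $\nu$. Fix a unit vector $\xi\in\nu$ and a maximal abelian subspace $\g c\oplus\R\xi$ of $\g p$, with $\g c\perp\xi$. Then $\g c\subseteq\g t$. In this proof, weights refer to $\g c$. We write $\g g(\gamma)=\g f(\gamma)\oplus\g f^\perp(\gamma)$ and $\nu_0=\nu\cap\g g(0)$.

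Let $\gamma\neq0$ and $v\in\g f^\perp(\gamma)$. The great circle through $\xi$ in the direction $v+v^*$ lies in $K\cdot\xi$, and its acceleration at $\xi$ is orthogonal to $\g c$. The shape operator of $K\cdot\xi\subseteq\g p$ for $C\in\g c$ is $-\ip\alpha C/\ip\alpha\xi$ on $\g p_\alpha$. Hence $v\in\im\ad(\xi)$ and $\ip{\ad(\xi)^{-1}v}v=0$. Polarizing, and using $[\g f,\g f^\perp]\subseteq\g f^\perp$, we obtain
\begin{equation}\label{e:swap}
\ad(\xi)^{-1}\g f^\perp(\gamma)\subseteq\g f(\gamma),\qquad[\xi,\g f(\gamma)]=\g f^\perp(\gamma).
\end{equation}
So $[\g f\cap\g k,\xi]\supseteq\nu\ominus\nu_0$, and we are done if $\nu_0=\R\xi$.

Otherwise $\xi$ is parallel to a root $\sigma$, the space $B$ is irreducible, and $\g p'=(\g g(0)\cap\g p)\ominus\g c$ is a Lie triple system of rank one. The map $\eta\mapsto[[\xi,\eta],\xi]$ is injective on $\nu_0\ominus\R\xi$. So it is enough to prove that $[\xi,\eta]$ normalizes $\g t$ for all $\eta\in\nu_0\ominus\R\xi$. Note that \eqref{e:swap} holds for every unit vector in $\nu_0$.

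Suppose that $\sigma$ is not a short root of $G_2$. Then the non-zero eigenvalues of $\ad(\xi)$ on a given $\g g(\gamma)$, $\gamma\neq0$, have the same modulus. By \eqref{e:swap}, elements of $\nu_0$ therefore map each of $\g f(\gamma)$ and $\g f^\perp(\gamma)$ into the other. So $[\xi,\eta]$ preserves both spaces, and so does $[[\xi,\eta],X]$ for $X\in\g t\cap\g p'$. The $\nu_0$-component of the last vector thus kills every $\g g(\gamma)$ with $\gamma\neq0$. It vanishes because $B$ is irreducible of rank $\geq2$. Hence $[\xi,\eta]$ normalizes $\g t$.

Finally, let $\sigma$ be a short root of $G_2$ over $\FF=\R$ or $\C$, and let $\omega\perp\sigma$ be a long root. By \eqref{e:swap}, $\g g_\omega\subseteq\g f$, and $\g f(\omega/2)$ has half the dimension of $\g g(\omega/2)$. It is invariant under the maps $J_X$, $X\in\g g_\omega$, so it is an $\FF$-plane. Thus $\g f(\pm\omega/2)$ generate a $\theta$-invariant simple $\FF$-subalgebra of type $A_2$. This subalgebra meets the copy of $\g{sl}_2(\FF)$ belonging to $\sigma$ in a $\theta$-invariant $\FF$-line. The line is orthogonal to $\xi$ and $\eta$, so it contains $[\xi,\eta]$. Hence $[\xi,\eta]\in\g f$.
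\end{proof}

\section{The classification}\label{s:cla}

\begin{theorem}\label{th:prim}
Let $M$ be irreducible of rank $r\geq2$. Let $P$ be a primitive CPC submanifold of codimension $\geq2$ that is not totally geodesic. Then $P$ is as in {\rm (IV)(b)} or {\rm (IV)(c)} with $B=M$, or else $\Delta=G_2$ and $P$ is a singular orbit of a cohomogeneity one action.
\end{theorem}

This implies that the list in the Main Theorem is complete. Indeed, by Theorem~\ref{th:min}, a homogeneous CPC submanifold is the orbit of some $\g b\oplus\g w$. In codimension one, either $\g w=\g n$, which gives (III), or $\g b=\g a$ and $V$ is a line in a simple root space, which gives (IV)(a). In higher codimension, Propositions~\ref{p:red} and~\ref{p:uni} apply. Since canonical extensions of singular orbits of cohomogeneity one actions are again such orbits \cite{BT13}, they leave only primitive, non-totally geodesic submanifolds of irreducible spaces. In rank one, such a submanifold has $\g b=\g a$, contains the highest root space, and is as in (IV)(a) by \eqref{e:shape}. In higher rank, Theorem~\ref{th:prim} applies.

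For the rest of this section we assume the hypotheses of Theorem~\ref{th:prim}. Let $\kappa>0$ be the largest principal curvature. Every non-zero normal vector has a non-zero shape operator, so $\g g(\bar\delta)\subseteq\g w$.

If $\delta\in\g b$, each root has the same level as its weight. We then call $\beta\in\Psi$ \emph{active} if it has level one and $[V(\beta),\g w(\delta-\beta)]\neq0$. If $\beta\in\Psi$ is not active, then $\Ss_v\g g_\delta=0$ for $v\in V(\beta)$. If in addition $\beta$ has level one, then $J_XV(\beta)\subseteq V$, so $\delta-\beta\in\Psi$.

\begin{lemma}\label{l:active}
If $\delta\in\g b$, there is an active weight.
\end{lemma}

\begin{proof}
Indicate levels by superscripts. Primitivity gives $V^1\neq0$. If no weight is active, then $V^1$ and $\g w^1$ are invariant under all $J_X$, so $V^1$ is the centralizer of $\g w^1$ in $\g g^1$. It is therefore normalized by $\g w^0$. Hence $T_v=0$ for $v\in V^1$, a contradiction.
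\end{proof}

\subsection{The case $\g b=\g a$}
Here weights are roots, and we write $\g w_\lambda$ and $V_\lambda$ for $\g w(\lambda)$ and $V(\lambda)$.

\begin{lemma}\label{l:B2}
Let $\tau$, $\alpha$, $\lambda=\tau+\alpha$, $\omega=\tau+2\alpha$ be the positive roots of a subsystem $B_2$, with $\tau,\omega$ long. Let $U=\g w_\tau\oplus\g w_\alpha\oplus\g w_\lambda\oplus\g w_\omega$. If $\Ss_v|_U\neq0$ for some $v\in V_\tau\oplus V_\alpha\oplus V_\lambda\oplus V_\omega$, then $\Psi$ contains exactly one of the four roots, and this root is $\alpha$ or $\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:iso}(i), $\Ss_v|_U\neq0$ for all such $v\neq0$. So $\omega\notin\Psi$.

Suppose $0\neq v\in V_\lambda$. There are unit vectors $Y\in\g w_\alpha$, $X\in\g g_\omega$ and a number $c>0$ such that $[v,Y]=cX$ and $J_Xv=cY+v'$, with $v'\in V_\alpha$. By \eqref{e:sl2} and \eqref{e:sub}, $y=[Y^*,v]$ is a non-zero vector of $V_\tau$, and
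\[
[y,Y]=-[Y^*,[Y,v]]=cJ_XY=-v-J_Xv'.
\]
Thus $\Ss_yX=0$ and $\Ss_yY=-\Ss_{v'}X$, while $Y$ is a multiple of $\Ss_vX$. This contradicts Lemma~\ref{l:iso}(iv). So $\lambda\notin\Psi$.

Suppose there are unit vectors $y\in V_\tau$ and $v\in V_\alpha$. Then $Y=[v,y]$ and $X=[v,Y]$ are non-zero vectors of $\g w$. Both lie in $\ker\Ss_y$, since $[y^*,Y]=-v$. This contradicts Lemma~\ref{l:iso}(ii).
\end{proof}

Let $\beta\in\Psi$ with $|\beta|=1$, and let $v\in V_\beta$ be a unit vector. On root strings of length two, $\Ss_v$ has norm at most $1/2$. The strings of length three lie in subsystems $B_2$. Lemma~\ref{l:B2} thus yields the following.
\begin{enumerate}
\item[$(*)$] On a subsystem $B_2$ containing $\beta$, the operator $\Ss_v$ vanishes unless $\beta$ is the smaller short positive root and the only root of $\Psi$ in that subsystem. In that case it has eigenvalue $1$ there, with multiplicity $m_\delta$. In particular, $\kappa=1$ or $\kappa\leq1/2$.
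\end{enumerate}

\begin{lemma}\label{l:square}
If $\kappa=1/\sqrt2$, then $\Psi$ contains no pair of orthogonal long roots.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be such a pair, and let $v\in V_\alpha$, $y\in V_\beta$ be unit vectors. Take a coset of $\Z\alpha+\Z\beta$ on which the eigenvalue $\kappa$ occurs. Both $T_v$ and $T_y$ are non-zero there. So its roots are $\epsilon,\epsilon+\alpha,\epsilon+\beta,\epsilon+\alpha+\beta$, with $\ip\epsilon\alpha=\ip\epsilon\beta=-1$. They are long: otherwise they are $(\pm\alpha\pm\beta)/2$, only two are positive, and $T_v$ or $T_y$ vanishes on them. Thus $\ad(v)$ and $\ad(y)$ are commuting isometries along the sides of this square.

Suppose $T_v\g w_\epsilon\neq0$. Shape operators of vectors in $V_{\epsilon+\beta}$ or $V_{\epsilon+\alpha+\beta}$ kill $\g w_\epsilon\oplus\g w_{\epsilon+\alpha}$, so these two spaces vanish by Lemma~\ref{l:iso}(ii). Then $T_y\g w_\epsilon\neq0$, and in the same way $V_{\epsilon+\alpha}=0$. A vector of $\g w_\epsilon$ now generates a whole square inside $\g w$, on which $(\Ss_v+\Ss_y)/\sqrt2$ has the eigenvalue $1>\kappa$. Hence $T_v\g w_\epsilon=0$, and likewise $T_y\g w_\epsilon=0$.

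Since $(\Ss_v+\Ss_y)/\sqrt2$ has eigenvalue $\kappa$ on the coset, some unit vector $X\in\g w_{\epsilon+\alpha+\beta}$ satisfies $|T_{v^*}X|^2+|T_{y^*}X|^2=2$. So $Y=[v^*,X]\in\g w$. The unit vector $t=[y^*,Y]\in\g g_\epsilon$ is orthogonal to $\g w$, and to $\g w^*$ by \eqref{e:sub}. Hence $t+t^*$ is normal. We have $[t,X]=[t^*,X]=[t,Y]=0$ and $[t^*,Y]=-y$. So $X$ and $Y$ lie in the kernel of $\Ss_{t+t^*}$, contradicting Lemma~\ref{l:iso}(ii).
\end{proof}

By Lemma~\ref{l:active}, one of the following four cases occurs.

\medskip\noindent\emph{Case 1: some active root has length $1$.}
Then $\kappa=1$ by $(*)$. By Lemma~\ref{l:roots}(i), all roots in $\Psi$ have length $1$, and by $(*)$ each is the smaller short positive root of a subsystem $B_2$. In $B_r$ this gives $\Psi\subseteq\{e_2,\dots,e_r\}$. In $C_r$ and $BC_r$ it gives $\Psi\subseteq\{e_i-e_j\}$. Neither set spans $\g a$.

In $F_4$, the positive short roots form three classes of four mutually orthogonal roots. Two of them lie in a common $B_2$ exactly when they belong to the same class. All positive long root spaces lie in $\g w$, so by \eqref{e:sub} the set $\Psi$ meets each class in an initial segment. If this segment has length $k>0$, then $(*)$ shows that $\kappa$ has multiplicity $(4-k)m_\delta$. Hence the non-empty segments have a common length $k\leq3$. The two lowest roots of each class lie in the subsystem $C_3$ generated by three simple roots. Primitivity therefore forces $k=3$, with at least two classes meeting $\Psi$.

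Let $\tau,\tau'$ be the highest roots of two such classes, and let $\alpha,\beta\in\Psi$ belong to these classes. For vectors of $V_\alpha$, the eigenvalue $1$ occurs only on the coset $\tau+\Z\alpha+\Z\beta$. For $V_\beta$ it occurs only on the coset of $\tau'$. So $\tau-\tau'\in\Z\alpha+\Z\beta$. Varying $\beta$ gives $\tau-\tau'\in\R\alpha$, and varying $\alpha$ gives $\tau=\tau'$. Thus Case 1 does not occur.

\medskip\noindent\emph{Case 2: $\Delta=BC_r$, and $e_1=\delta/2$ is the only active root.}
By Lemma~\ref{l:iso}(ii), no non-zero normal vector has a shape operator that kills $\g w_{e_1}\oplus\g g_\delta$. So $\Psi$ consists of roots of the form $e_j$ or $e_1-e_j$. If $e_1-e_j\in\Psi$, then $e_1+e_j\in\Psi$, which is impossible. Hence $\Psi=\{e_1,\dots,e_r\}$. Write $V_j$ and $\g w_j$ for $V_{e_j}$ and $\g w_{e_j}$.

Let $0\neq v\in V_1$ and $j\geq2$. For $Y\in\g w_j$ we have $[Y^*,v]\in V_{e_1-e_j}=0$, so $[Y,v]=0$ by \eqref{e:sl2}. Thus $\Ss_v$ is supported on $L_v\oplus\g g_\delta$, where $L_v=\g w_1\ominus(\g w_1\cap\ker\ad(v))$. Its rank is $2\dim L_v\leq2m_\delta$.

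Let $0\neq y\in V_j$. By Lemma~\ref{l:iso}(ii), $\Ss_y$ only connects $L_v$ with $\g g_{e_1-e_j}\oplus\g g_{e_1+e_j}$. By \eqref{e:sl2}, $\ad(y)$ and $\ad(y^*)$ have the same kernel in $\g w_1$. Comparing ranks gives $\pi[\g g_{e_1-e_j},y]=L_v$. So $L=L_v$ is independent of $v$. For $0\neq Y\in L$ the map $v\mapsto[v,Y]$ is then injective, and $\dim V_1\leq m_\delta$. By \eqref{e:sub}, $[\g g_{e_1-e_j},V_j]$ contains $V_1$. Hence it equals $N=V_1\oplus L$, and
\[
m_{e_1-e_j}\leq\dim N\leq2m_\delta .
\]
This excludes $SO^*_{4r+2}$ and $E_6^{-14}$, so $M$ is a Grassmannian over $\FF=\C$ or $\HH$.

Identify all $\g g_{e_j}$ with the positive definite complement of $r$ hyperbolic planes. Then $\g g_{e_1-e_j}\cong\FF$ acts by scalars, so $N=V_j\FF$ is an $\FF$-line $e\FF$. Since $\g w_j\FF\subseteq\g w_1$, we have $\g w_j\perp N$. Therefore $V_j=N$ for $j\geq2$, and $V_1=N\ominus L$. This is the subalgebra in the proof of Proposition~\ref{p:new}, with $p=r<q$ and $A_{nW}=L$.

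\medskip\noindent\emph{Case 3: some active root $\alpha$ is long, and $\Delta\neq G_2$.}
For a unit vector $v\in V_\alpha$, the map $T_v$ is isometric on $\g w_{\delta-\alpha}\neq0$. So $\kappa=1/\sqrt2$. There are no long roots of level one in $BC_r$, so $\Delta$ is reduced. By $(*)$ and Lemma~\ref{l:square}, the roots in $\Psi$ are long and pairwise non-orthogonal.

If $\Psi$ contains three roots $\beta,\beta',\beta+\beta'$, any other positive long root is orthogonal to one of them. Then $\Delta=A_2$ and $\delta\in\Psi$, which is false. So after changes of sign, distinct roots of $\Psi$ have inner product $1$, and $\Z\Psi$ is a root lattice of type $A_r$. Consider the sum of the positive root spaces whose roots are not in $\Z\Psi$. By \eqref{e:sub} it is invariant under $V$ and $V^*$. So each $\beta\in\Psi$ has trace zero on it, and hence so does $Z$. The sum is therefore zero.

It follows that $\Delta=A_r$ and that $\Psi$ consists of the positive roots $\beta_j=\pm(e_j-e_k)$, $j\neq k$, for some fixed $k$. Here $1<k<r+1$, since $\delta\notin\Psi$. For $r=2$ we obtain (IV)(b) from \cite[Proposition 3.4]{BS}.

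Let $r\geq3$. By \eqref{e:sub}, $\g w_{\beta_j}=0$ for $j\notin\{1,k,r+1\}$. Put $d=\dim\g w_{\beta_1}$ and $d'=\dim\g w_{\beta_{r+1}}$. For non-zero vectors in $V_{\beta_1}$, $V_{\beta_{r+1}}$ and $V_{\beta_j}$, the shape operators have ranks $2d'$, $2d$ and $2d+2d'$. These cannot be equal and positive.

\medskip\noindent\emph{Case 4: $\Delta=G_2$.}
The positive roots are the short simple root $\alpha$, the roots $\beta_i=\beta_0+i\alpha$ for $0\leq i\leq3$, and $\delta=\beta_i+\beta_{3-i}$. The root spaces are lines over $\FF=\R$ or $\C$, and we put $m=\dim_\R\FF$. If two positive roots add up to a root, the bracket of unit root vectors has length $1$, except for $\alpha+\beta_1$, where it has length $2/\sqrt3$. Put $\g w_i=\g w_{\beta_i}$ and $d_i=\dim\g w_i$. Let $v_\alpha$ and $v_i$ denote unit vectors of $V_\alpha$ and $V_{\beta_i}$, when these exist. The number $Q(v)=\tr\Ss_v^2=\tr(T_{v^*}T_v)$ is positive and the same for all of them.

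Suppose $\g w_\alpha=\g g_\alpha$. By \eqref{e:sub} and primitivity, $\Psi=\{\beta_0,\dots,\beta_j\}$ with $j\geq1$, and $d_i=0$ for $i<j$. For $j=1$ we get $Q(v_0)\leq2m<7m/3=Q(v_1)$. For $j=2$ we get $Q(v_0)=m\neq7d_2/3=Q(v_1)$. For $j=3$ we get $Q(v_3)=0$. So this is impossible.

Suppose $m=2$ and $\dim\g w_\alpha=1$. Then $d_0\leq d_1\leq d_2\leq d_3$, so $\beta_0\in\Psi$ and $\kappa\leq1/\sqrt2$. Hence $T_{v_\alpha}$ and $T_{v_1}$ have norm at most $1$. This excludes $d_2=2$ and $(d_1,d_2)=(0,1)$. If $d_2=0$, then $T_{v_1}=0$. So $d_1=d_2=1$ and $\g w_2=[\g w_\alpha,\g w_1]$, which gives $Q(v_1)=1$. Then $Q(v_2)=1$ forces $d_3=1$. Now $[V_\alpha,\g w_i]\subseteq\sqrt{-1}\,\g w_{i+1}\perp\g w_{i+1}$ for $i=0,1,2$. So $T_{v_\alpha}=0$, a contradiction.

Therefore $\g w_\alpha=0$. Then $Q(v_i)=d_{3-i}$ and $\kappa=1/\sqrt2$. As $T_{v_\alpha}$ has norm at most $1$ for all $v_\alpha$, we have $d_1d_2=0$. After applying the Weyl reflection in $\alpha$ if necessary, $d_1=0$. Then $\beta_2\notin\Psi$, and $d_3=Q(v_\alpha)=Q(v_1)=m$. If $\beta_0\in\Psi$, Lemma~\ref{l:iso}(iv) fails for $\xi=v_\alpha$, $0\neq X\in\g g_\delta$ and $Y=\Ss_{v_0}X$. So $V=\g g_\alpha\oplus\g g_{\beta_1}$. This is the singular orbit of the cohomogeneity one action obtained by the nilpotent construction in \cite{BT13}; see also the action of $H_{2,0}$ in the main theorem of \cite{SS}.

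\subsection{The case $\g b\neq\g a$}
Now $\nu_0\neq0$, so Lemma~\ref{l:iso}(i) applies to $\nu_0\oplus V(\beta)$ on every $\beta$-string, for $\beta\in\Psi$. Call a vector $Y$ \emph{null} if $\ip{[\xi,Y]}Y=0$ for all $\xi\in\nu_0$, and a subspace null if all its vectors are. Fix a unit vector $H\in\g a\ominus\g b$. Write $A=\Ss_H$ and $\alpha(H)=\ip\alpha H$. For unit vectors $v\in V$ and $X\in\g w$ with $AX=aX$, Lemma~\ref{l:iso}(iii) reads
\begin{equation}\label{e:second}
Y=\pi[v+v^*,X]\in\im(a-A),\qquad\ip{(a-A)^{-1}Y}Y=a .
\end{equation}

\begin{lemma}\label{l:null}
\begin{enumerate}[{\rm (i)}]
\item If some $\g g(\lambda)\subseteq\g w$ is not null, then $\g a\ominus\g b=\R H$.
\item If $\beta\in\Psi$ and $\g w(\beta)$ is not null, then $[V(\beta),\g w(\beta)]\neq0$. In particular, $2\beta$ is a weight.
\item Let $\beta\in\Psi$, and let $\g w(\mu)\oplus\g w(\mu+\beta)$ be a whole $\beta$-string such that $A$ is a scalar $a\neq0$ on $\g w(\mu+\beta)$. For unit vectors $v\in V(\beta)$ and $X\in\g w(\mu+\beta)$, the vector $Y=\pi[v^*,X]$ satisfies $|Y|^2=2a^2$ and $AY=-aY$.
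\end{enumerate}
\end{lemma}

\begin{proof}
(i) The eigenvalues of $\g a\ominus\g b$ on $\g g(\lambda)$ are linear functions. If $\dim(\g a\ominus\g b)\geq2$, they are constant on the unit sphere, hence zero. By Lemma~\ref{l:iso}(i), $\nu_0$ then acts trivially on $\g g(\lambda)$.

(ii) Otherwise $\g w(\beta)\subseteq\ker\Ss_v$ for $v\in V(\beta)$, contrary to Lemma~\ref{l:iso}(ii).

(iii) Let $k=\dim\g w(\mu+\beta)$. On the string, $\Ss_v$ has rank at most $2k$. So the common spectrum there consists of $\pm a$, each with multiplicity $k$, and zeros. This gives $|Y|^2=2a^2$. The eigenvalues of $A$ on $\g w(\mu)$ lie in $\{-a,0\}$, so \eqref{e:second} forces $AY=-aY$.
\end{proof}

We will twice need the following fact, which is read off from the coordinates of the roots.
\begin{enumerate}
\item[$(\dagger)$] In $B_r$ or $F_4$, the difference of a long root and a short root orthogonal to it is conjugate to $e_1-e_2+e_3$. If this vector spans $\g a\ominus\g b$, the weights carrying two orthogonal roots are $\pm\bar e_1,\pm\bar e_2,\pm\bar e_3$. They span a plane and have squared length $2/3$. No other weight carries two roots, except $\pm e_4/2$ in $F_4$.
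\end{enumerate}

\begin{proposition}\label{p:half}
If $\delta\in\g b$, then $\delta/2$ is the only active weight.
\end{proposition}

\begin{proof}
Suppose that $\beta\neq\delta/2$ is active. Then $\dim\g b\geq2$, so $r\geq3$. Put $\mu=\delta-\beta$, and choose unit vectors $v\in V(\beta)$ and $X\in\g g_\delta$ with $Y=\pi J_Xv\neq0$. As $AX=0$, we have $Y\in\im A$, so $\g w(\mu)$ is not null. The only weight of level two is $\delta\neq2\mu$. By Lemma~\ref{l:null}, $\g g(\mu)\subseteq\g w$ and $\g a\ominus\g b=\R H$.

By \eqref{e:second}, $\mu$ carries two roots on which $H$ has opposite signs. They have level one, and their sum is not $\delta$. They cannot have equal length and angle $\pi/3$: in that case $\g g(\mu)$ would be a doublet, and Lemmas~\ref{l:roots}(ii) and~\ref{l:iso}(iv) would give $Y=0$. Since $\mu\neq\delta/2$, this excludes $C_r$ and $BC_r$, as well as pairs of short roots in $B_r$ and $F_4$. A long and a short root with inner product $1$ lie in a string whose ends are orthogonal long roots. So, after choosing the sign of $H$, one of the following holds:
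\begin{enumerate}[(a)]
\item $|\mu|=1$, and $\mu\pm H$ are long roots;
\item $\Delta$ is $B_r$ or $F_4$, and in suitable coordinates $\delta=e_1+e_2$, $\sqrt3H=e_1-e_2+e_3$, and $\mu$ carries $e_1+e_3$ and $e_2$.
\end{enumerate}

In case (b), $A$ has the eigenvalues $2/\sqrt3$ and $-1/\sqrt3$ on $\g g(\mu)$. So $\kappa>1$, and $V$ contains no root vectors by Lemma~\ref{l:roots}(i). The spectrum on the $\beta$-string $\g w(\delta-2\beta)\oplus\g g(\mu)\oplus\g g_\delta$ is symmetric, so $\g w(\delta-2\beta)$ is not null. Here $\delta-2\beta=\bar e_3$, and $2\bar e_3$ is too long to be a weight. So $\bar e_3$ is positive and not in $\Psi$, and the same holds for $\bar e_2=\mu$. By $(\dagger)$, $\Psi$ does not span $\g b$, a contradiction.

In case (a), $\kappa\geq1$, and all roots take values in $\{0,\pm\frac12,\pm1\}$ on $H$. We first make an observation about a weight $\lambda$ with $|\lambda|^2=3/4$. The space $\g g(\lambda)$ is a doublet or a root space on which $H$ acts non-trivially, so its only null vector is $0$. Also, $2\lambda$ is not a weight. By Lemma~\ref{l:null}(ii), $\g w(\lambda)$ is $0$ or $\g g(\lambda)$.

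Suppose that $V$ contains a unit vector $y\in\g g_\epsilon$. By Lemma~\ref{l:roots}(i), $|\epsilon|=1$. Apply \eqref{e:second} to $y$ and a unit vector $X'\in\g g_{\mu+H}$. It shows that $\ip{\mu+H}\epsilon=\pm1$. If $\epsilon(H)=0$, then $\epsilon=\mu$, which is not in $\Psi$. So $\epsilon(H)=\pm\frac12$. Then $u=[y+y^*,X']$ is a unit root vector whose root is short and takes the value $\frac12$ on $H$. By the observation, $\pi u$ is $0$ or $u$. The left side of the equality in \eqref{e:second} is therefore $0$ or $2$, while the right side is $1$. Hence $V$ contains no root vectors.

So every $\beta'\in\Psi$ carries two roots, and $|\beta'|^2\neq3/4$. Comparing the lengths of these roots shows that $|\beta'|=1$ and that one of $\beta'\pm H$ is a long root. Then $\ip{\beta'}\mu$ is an integer. It is zero because $\beta'\neq\pm\mu$. Thus $\Psi\perp\mu$, contrary to primitivity.
\end{proof}

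\begin{proposition}\label{p:grass}
If $\delta\in\g b$, then $P=P_{p,q,W}$ with $p\geq q=r$.
\end{proposition}

\begin{proof}
Put $\gamma=\delta/2$, $m=m_\delta$ and $U=\g g(\gamma)$. Since $\gamma$ is active, the shape operators of unit vectors in $\nu_0\oplus V(\gamma)$ are non-zero on $\g w(\gamma)\oplus\g g_\delta$. Their norm there is at most $1/\sqrt2$. In particular, $\nu_0$ acts faithfully on $U$, and $\g w(\gamma)$ is not null. For $0\neq v\in V(\gamma)$ put
\[
K_v=\g w(\gamma)\cap\ker\ad(v),\qquad L_v=\g w(\gamma)\ominus K_v=\Ss_v\g g_\delta .
\]
By Lemma~\ref{l:iso}(ii), $K_v$ is null. So $v\mapsto[v,Y]$ is injective whenever $Y\in\g w(\gamma)$ is not null. This gives
\begin{equation}\label{e:codim}
\dim V(\gamma)\leq m,\qquad\dim(U\ominus K_v)\leq2m .
\end{equation}
Hence each $\xi\in\nu_0$ has at most $2m$ positive eigenvalues on $U$.

For $0\neq\xi\in\nu_0$, Lemma~\ref{l:iso}(iii) gives $L_v\subseteq\im\Ss_\xi$ and $\Ss_\xi^{-1}L_v\perp L_v$. So $\Ss_\xi Y\notin L_v$ for $0\neq Y\in L_v$, and therefore
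\begin{equation}\label{e:K}
\dim K_v\geq\dim\nu_0>0 .
\end{equation}

Let $\g g'$ be the simple ideal containing $\g g_\delta$ in the centralizer of $\g b\ominus\R\delta$. Its level one part is $U$. Since $\nu_0$ acts faithfully on $U$, the level zero part of $\g g'\cap\g p$ is $\R\delta\oplus\nu_0$. So $\g g'$ has rank $l\geq2$. We go through its possible root systems.

\emph{Type $A_l$.} Some unit vector $\xi\in\nu_0$ has eigenvalues $\pm c$ on $U$, each with multiplicity $(l-1)m$, where $c^2=\frac{l+1}{2(l-1)}>\frac12$. The space $\g w(\gamma)$ meets both eigenspaces trivially, so $\dim V(\gamma)\geq(l-1)m$. By \eqref{e:codim}, $l=2$ and $\dim V(\gamma)=m=\frac12\dim U$. A vector of $U$ is now null exactly when its two root components have equal length. By \eqref{e:K}, each $v\in V(\gamma)$ commutes with a non-zero null vector, so $v$ is null by \eqref{e:sl2}. Then $\g w(\gamma)=[\xi,V(\gamma)]$ is null, a contradiction.

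\emph{Types $B_l$ $(l\geq3)$, $D_l$ $(l\geq4)$, $E_l$ and $F_4$.} Here $\dim U>4m$. If $\alpha$ is a long root of level one, then $\alpha-\delta/2\in\nu_0$ is invertible on $U$ and anticommutes with $J_X$. So it has more than $2m$ positive eigenvalues, a contradiction.

\emph{Type $G_2$.} Here $U$ is the $\g{sl}_2(\FF)$-module of binary cubics, with $\FF=\R$ or $\C$. A non-zero cubic with a repeated factor can be rotated to $x^2(ax+by)$, so it is not null. Hence each non-zero $Y\in K_v$ has trivial stabilizer in $\g{sl}_2(\FF)$.

If $\FF=\C$, then $K_v$ has real dimension at least $4$ and lies in a complex hyperplane. So it contains a complex line $\C Y$. Being null, it is orthogonal to $[\g{sl}_2(\C),Y]$, which has real codimension $2$. This is impossible.

If $\FF=\R$, then $K_v=[\nu_0,Y]^\perp\supseteq[\g{so}_2,Y]$ for each non-zero $Y\in K_v$. So $K_v$ and $K_v^\perp$ are the two $SO_2$-invariant planes. The vector $v\in K_v^\perp$ is null, since $\nu_0$ has trace zero on $U$ and its compression to $\g w(\gamma)$ has trace zero. So both planes are null. But one of them contains $x(x^2+y^2)$, which is not null.

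\emph{Types $C_l$ and $BC_l$.} Taking $\xi=e_2+\dots+e_l$ gives $(l-1)m_{e_1+e_2}\leq2m$. So $\g g'$ is $\g{sp}_l(\R)$, $\g{sp}_l(\C)$, $\g{su}_{2,k+1}$ or $\g{sp}_{2,k+1}$, with $k\geq1$. In the first two cases, $U$ is the standard module of $\g{sp}_{l-1}$. The maximal compact subgroup is transitive on its unit sphere, so there are no non-zero null vectors, contrary to \eqref{e:K}.

In the last two cases, $U=\FF\oplus\FF^k$ with $\FF=\C$ or $\HH$, and $\nu_0\cong\FF^k$ consists of the self-adjoint $\FF$-linear maps interchanging the summands. A vector is null exactly when it lies in a summand. Fix $v$. By \eqref{e:K}, $K_v=\FF^k$, after renaming the summands if $k=1$. So $N=V(\gamma)\oplus L_v$ is an $\FF$-line. Also, $\g a\ominus\g b$ is spanned by a long root $\sigma$ such that $(\delta\pm\sigma)/2$ are roots.

It remains to find the rest of $\g w$. By Lemma~\ref{l:iso}(ii), no non-zero normal vector has a shape operator that kills $L_v\oplus\g g_\delta$. Suppose that $\beta\in\Psi\setminus\{\gamma\}$ has level one. By Proposition~\ref{p:half} it is not active, so $\delta-\beta\in\Psi$, and we may assume $\beta>\gamma$. The shape operators of $V(\beta)$ then kill $L_v\oplus\g g_\delta$. Hence $\g g(\lambda)\subseteq\g w$ for all weights $\lambda\neq\gamma$ of level one.

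If such a weight satisfies $\lambda<\gamma$, then $\g g(\lambda)\subseteq\ker\Ss_v$, so $\sigma$ acts trivially on it. Applying $J_X$ gives the same for $\lambda>\gamma$. This rules out $B_r$ $(r\geq3)$ and $F_4$, where $\delta=e_1+e_2$, $\sigma=e_1-e_2$, and $e_1+e_3$ is a root. So $\Delta$ is $C_r$ or $BC_r$, with $\delta=2e_1$ and $\sigma=2e_r$. The multiplicities show that $M$ is a Grassmannian over $\FF$.

If $\beta\in\Psi$ has level zero, then $\gamma+\beta$ or $\gamma-\beta$ must be a weight. So $\Psi\subseteq\{e_1,\dots,e_{r-1}\}$. Identify each $\g g(e_j)$ with $U$, the orthogonal complement of $r-1$ hyperbolic planes. Let $1<j<r$. Then $\g w(e_j)\FF\subseteq\g w(e_1)$, so $\g w(e_j)\subseteq K_v$. For $y\in V(e_j)\cap K_v$, both $y$ and $y^*$ commute with $L_v\oplus\g g_\delta$, so $y=0$. Hence $\g w(e_j)=K_v$. Choose the sign of the Hermitian form so that $N=e\FF$ is positive. We then have the subalgebra in the proof of Proposition~\ref{p:new}, with $A_{nW}=L_v$.
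\end{proof}

The next result completes the proof of Theorem~\ref{th:prim}.

\begin{proposition}
The highest root $\delta$ lies in $\g b$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{l:null}(i), $\g a\ominus\g b=\R H$, and we may assume $d=\delta(H)>0$. Let $X\in\g g_\delta$ be a unit vector. By \eqref{e:second},
\begin{equation}\label{e:touch}
\pi[v^*,X]\neq0\quad\text{for all }0\neq v\in V.
\end{equation}
In particular, each such $v$ has a non-zero component of level one. Let $\beta_0$ be the least element of $\Psi$. All smaller positive weight spaces lie in $\g w$. By \eqref{e:sub}, $\beta_0$ therefore carries a simple root.

\medskip\noindent\emph{Case 1: $H$ is parallel to a root.}
Then $H$ is parallel to a simple root $\sigma$ of level one, and $\nu_0=\R\sigma\oplus\g p_\sigma$. Let $\delta'$ be the reflection of $\delta$ in $\sigma$. Then \eqref{e:touch} also holds with $\g g_{\delta'}$ in place of $\g g_\delta$. Let $\beta\in\Psi$ and $0\neq v\in V(\beta)$. We make two observations.

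First, $\g g(\beta)$ is not a doublet. Otherwise, by Lemma~\ref{l:roots}(ii), we may replace $H$ by another unit vector of $\nu_0$ so that $v\in\g g_\alpha$ with $2\ip\alpha\sigma=|\sigma|^2$. Then $\ip\alpha\delta-\ip\alpha{\delta'}=1$, and both terms lie in $\{0,\pm1\}$. One of them vanishes, contrary to \eqref{e:touch}.

Second, if $\beta$ carries only one root, then $\bar\delta-\beta\in\Psi$. Indeed, $v$ commutes with $H$. So if $[v^*,X]\in\g w$, then $[v^*,X]\in\ker(d-A)$, contrary to \eqref{e:second}.

Let $\alpha$ be the simple root carried by $\beta_0$. If $\alpha\perp\sigma$, there are two simple roots of level one, so $\Delta=A_r$. Then $\g g(\bar\delta-\beta_0)$ is a doublet, and the two observations conflict. So $\alpha$ is adjacent to $\sigma$. As $\g g(\beta_0)$ is not a doublet, $\Delta$ is $C_2$, $BC_2$ or $B_3$.

In $C_2$ we get $\beta_0=\bar\delta$, which is not in $\Psi$.

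In $BC_2$, the operator $A$ has eigenvalue $1$ on the $\beta_0$-string $\g w(\beta_0)\oplus\g g(\bar\delta)$. The roots carried by $\beta_0$ have length $1/\sqrt2$, so $|[v,v^*]|\leq1/\sqrt2$ for unit $v\in V(\beta_0)$. For $X'\in\g g(\bar\delta)$ we get $|[v^*,X']|^2=\ip{[[v,v^*],X']}{X'}\leq|X'|^2$. So $\Ss_v$ has norm at most $1/\sqrt2$ on this string, a contradiction.

In $B_3$ we have $\sigma=e_2-e_3$, and $\g g(\bar\delta)$ is a doublet. The observations and primitivity give $\Psi=\{\bar e_3,e_1\}$. For a unit vector $v\in V(e_1)$, the map $\ad(v^*)$ is isometric on $\g g(\bar\delta)$ and commutes with $\nu_0$. The operator $\Ss_v$ has eigenvalue $d=1/\sqrt2$ on the $e_1$-string $\g w(\bar e_3)\oplus\g g(\bar\delta)$. So $[v^*,X']\in\g w$ for some non-zero $X'\in\g g(\bar\delta)$. By Lemma~\ref{l:roots}(ii), $X'$ and $\Ss_vX'$ lie in the same eigenspace of some $\Ss_\xi$, with $\xi\in\nu_0$ a unit vector. This contradicts Lemma~\ref{l:iso}(iii).

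\medskip\noindent\emph{Case 2: $H$ is not parallel to a root.}
Then $Z$ is regular and $\g g(\bar\delta)=\g g_\delta$. Two roots with the same weight have different levels. Their difference is not a root, so their inner product is not positive. Hence a positive weight is either \emph{single}, carrying one root, or \emph{double}, carrying a root $\alpha$ of level one and a root $\alpha'$ of level zero. In the double case,
\begin{equation}\label{e:double}
\alpha-\alpha'=H/d,\quad\alpha(H)=d(|\alpha|^2-\ip\alpha{\alpha'})>0,\quad\alpha'(H)=-d(|\alpha'|^2-\ip\alpha{\alpha'})<0 .
\end{equation}
Below, $\beta\in\Psi$, $\alpha$ is its root of level one, and $v\in V(\beta)$ is a unit vector with component $v_\alpha\in\g g_\alpha$.

\emph{Step 1: $\mu=\bar\delta-\beta$ is not in $\Psi$.} Otherwise we may assume $\beta\geq\mu$. By Lemma~\ref{l:null}(iii), $Y=\pi J_Xv_\alpha$ satisfies $|Y|^2=2d^2$ and $AY=-dY$. Put $\lambda=\delta-\alpha$. If $\mu$ is single, then $\lambda(H)=-d$. But Lemma~\ref{l:null}(ii) shows that $2\lambda$ is a root, so $\lambda=\delta/2$ and $\lambda(H)=d/2$.

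So $\mu$ is double, with roots $\lambda,\lambda'$. Let $s$ be the length of the $\g g_\lambda$-component of $Y/|Y|$. Then $-d=\lambda'(H)+s^2/d$. Also $|Y|^2=\ip Y{J_Xv_\alpha}\leq s|Y|$. Hence
\[
2d^2\leq s^2=d^2(|\lambda'|^2-\ip\lambda{\lambda'}-1).
\]
This forces $\ip\lambda{\lambda'}=-1$, so $\lambda(H)>d$ and $\alpha(H)<0$. Thus $\beta$ is single and $\beta>\mu$. Then $2\beta$ is not a weight, and Lemma~\ref{l:null}(ii) gives $\g w(\beta)=0$. This contradicts \eqref{e:touch} for $V(\mu)$.

\emph{Step 2: $\beta$ is double and $\alpha\perp\alpha'$.} By Step 1, $J_Xv_\alpha\in\g w$, so \eqref{e:second} gives $|v_\alpha|^2=d\,\alpha(H)$. If $v=v_\alpha$, then $\kappa\geq d=1/\alpha(H)>1/|\alpha|$, contrary to Lemma~\ref{l:roots}(i). So $\beta$ is double, and $|v_{\alpha'}|^2=-d\,\alpha'(H)$ by \eqref{e:double}. Thus $\ip{\ad(H)^{-1}v}v=0$ on $V(\beta)$. By polarization, $u=\ad(H)^{-1}v$ lies in $\g w$, and $Au=0$.

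Suppose $\ip\alpha{\alpha'}<0$. Then $[v,u]$ is a non-zero vector of $\g g_{\alpha+\alpha'}$. If $2\beta\in\Psi$, then $2\beta$ is double, so $2\alpha'$ is a root. This means $\Delta=BC_r$, $\alpha'=e_j$ and $\alpha=e_1-e_j$. Then $2\beta=\bar\delta/2$, contrary to Step 1. So $[v,u]\in\g w$, and $\Ss_vu$ is an eigenvector of $A$. This contradicts Lemma~\ref{l:iso}(iv).

\emph{Step 3: $\Psi$ does not span $\g b$.} Non-zero vectors of $V(\beta_0)$ have two non-zero root components. By \eqref{e:sub}, both roots are simple. So $H/d=\alpha_1-\alpha_2$ for orthogonal simple roots $\alpha_1,\alpha_2$ of levels one and zero.

Suppose $|\alpha_1|=|\alpha_2|$. Let $\Psi'$ be the set of level one roots carried by $\Psi$. For $\alpha\in\Psi'$ we have $|\alpha|^2+|\alpha'|^2=2|\alpha_1|^2$. So $|\alpha|=|\alpha_1|$, and $H$ is constant on $\Psi'$. The only simple root in $\Psi'$ is $\alpha_1$, because $\alpha-\alpha_1+\alpha_2$ must be a root.

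If $\alpha\in\Psi'$ is not simple, then $\g g_\alpha$ is the sum of the spaces $[\g g_\zeta,\g g_{\alpha-\zeta}]$ over the simple roots $\zeta$ of level zero. Each $\g w(\bar\zeta)$ projects onto $\g g_\zeta$, since $V\cap\g g_\zeta=0$. If $\alpha-\zeta\notin\Psi'$, it follows that $[\g g_\zeta,\g g_{\alpha-\zeta}]=[\g w(\bar\zeta),\g g_{\alpha-\zeta}]\subseteq\g w$. As $\g g_\alpha\not\subseteq\g w$, some $\alpha-\zeta$ lies in $\Psi'$, and then $\zeta\perp H$. By induction, $\Psi'$ lies in the span of $\alpha_1$ and the simple roots orthogonal to $H$. If $\Psi$ spans $\g b$, all simple roots other than $\alpha_1,\alpha_2$ are therefore orthogonal to $H$. The reflection in $H$ then permutes the simple roots and fixes $\delta$, contrary to $d>0$.

Suppose $|\alpha_1|\neq|\alpha_2|$. In $B_r$ and $F_4$ we have $r\geq4$, while $\Psi$ spans at most a plane by $(\dagger)$. In $C_r$ we have $r\geq3$, $\alpha_1=e_1-e_2$ and $\alpha_2=2e_r$. No other orthogonal pair of positive roots has the same difference, so $\Psi=\{\beta_0\}$.

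In $BC_r$ we have $\alpha_1=e_1-e_2$ and $\alpha_2=e_r$, so $\alpha_1(H)=d$ and $2\alpha_2(H)=-d$. Apply Lemma~\ref{l:null}(iii) to the $\beta_0$-string $\g w(\beta_0)\oplus\g g_{2\alpha_2}$. It yields a non-zero $Y\in\pi(\g g_{\alpha_2})$ with $AY=dY$. Since $d$ is the largest eigenvalue of $\ad(H)$ on $\g g(\beta_0)$, we get $Y\in\g w\cap\g g_{\alpha_1}$. But this space is orthogonal to $\pi(\g g_{\alpha_2})$. So $BC_r$ does not occur, and in all other cases primitivity fails.
\end{proof}

\section{Description of the examples}\label{s:des}

It remains to prove the last assertion of the Main Theorem. The submanifold $P_{p,q,W}$ is ruled by the totally geodesic Grassmannians of the hyperplanes $(e+nw)^\perp$. By Proposition~\ref{p:new}, neither it nor any of its canonical extensions is totally geodesic.

All these submanifolds have the normal space $\nu=\{A_x:x\in o\ominus tW\}$, in the notation of Section~\ref{s:con}. This space is tangent to the totally geodesic $\FF H^p$ with tangent space $\{A_x:x\in o\}$. The $2$-planes through $A_x$ on which $\FF H^p$ attains its least sectional curvature are those contained in $A_{x\FF}$. So $\dim(\nu\cap A_{x\FF})$ is unchanged by isometries of $M$ that fix $o$ and preserve $\nu$. This dimension is $\dim_\R\FF$ for $0\neq x\perp t\FF$, and it is $\dim_\R\FF-\dim W$ for $0\neq x\in t(\FF\ominus W)$. Both kinds of vectors exist, since $p\geq2$ and $W\neq\FF$. Hence no isotropy group is transitive on the unit normal sphere, and the submanifolds in (IV)(c) are not singular orbits of cohomogeneity one actions.

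The smallest of them is $P_{2,2,\R}$, a five-dimensional submanifold of the eight-dimensional space $SU_{2,2}/S(U_2U_2)$. Its principal curvatures are $\pm1/\sqrt2,0,0,0$.

\begin{thebibliography}{99}

\bibitem{AD} D.V.~Alekseevsky, A.J.~Di Scala: Minimal homogeneous submanifolds of symmetric spaces. Lie groups and symmetric spaces, 11--25, Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2, 210, 2003.

\bibitem{BCO} J.~Berndt, S.~Console, C.~Olmos: Submanifolds and holonomy. Second edition. CRC Press, Boca Raton, 2016.

\bibitem{BS} J.~Berndt, V.~Sanmart\'in-L\'opez: Submanifolds with constant principal curvatures in symmetric spaces. arXiv:1805.10088.

\bibitem{BT04} J.~Berndt, H.~Tamaru: Cohomogeneity one actions on noncompact symmetric spaces with a totally geodesic singular orbit. Tohoku Math.\ J.\ (2) \textbf{56} (2004), 163--177.

\bibitem{BT13} J.~Berndt, H.~Tamaru: Cohomogeneity one actions on symmetric spaces of noncompact type. J.\ Reine Angew.\ Math. \textbf{683} (2013), 129--159.

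\bibitem{CD} \'A.~Cidre-D\'iaz, M.~Dom\'inguez-V\'azquez: Minimal homogeneous submanifolds of complex hyperbolic spaces. arXiv:2605.10274.

\bibitem{DD} J.C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez: Isoparametric hypersurfaces in Damek--Ricci spaces. Adv.\ Math. \textbf{239} (2013), 1--17.

\bibitem{DDR} J.C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, A.~Rodr\'iguez-V\'azquez: Homogeneous and inhomogeneous isoparametric hypersurfaces in rank one symmetric spaces. arXiv:2005.09314.

\bibitem{Do} M.~Dom\'inguez-V\'azquez: Canonical extension of submanifolds and foliations in noncompact symmetric spaces. Int.\ Math.\ Res.\ Not.\ IMRN 2015, no.\ 22, 12114--12125.

\bibitem{K} A.W.~Knapp: Lie groups beyond an introduction. Second edition. Birkh\"auser, Boston, 2002.

\bibitem{Ne} L.~Ness: A stratification of the null cone via the moment map. Amer.\ J.\ Math. \textbf{106} (1984), 1281--1329.

\bibitem{SS} V.~Sanmart\'in-L\'opez, I.~Solonenko: Classification of cohomogeneity-one actions on symmetric spaces of noncompact type. arXiv:2501.05553.

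\end{thebibliography}
\end{document}
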